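\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcounter{pg}
\newcommand{\para}[1]{\par\bigskip\refstepcounter{pg}\noindent\textbf{\thepg.\ifx\relax#1\relax\else\ #1\fi}\ \ignorespaces}
\newenvironment{thm}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape\ignorespaces}{\par\medskip}
\newcommand{\parit}[1]{\par\medskip\noindent\textit{#1}\ \ignorespaces}
\newcommand{\qeds}{\nobreak\hfill$\square$\par\medskip}
\setlist[enumerate]{label=(\alph*),itemsep=1pt,topsep=3pt}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sign}{sign}
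\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title{Universal targets for tubed embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Which classes of Riemannian manifolds fit isometrically, with tubular neighborhoods of positive thickness, into countably many fixed manifolds of bounded geometry?
For manifolds of bounded geometry with volume growth at most $\exp(A\cdot R^\alpha)$, this happens exactly when $\alpha<\tfrac12$.
If the curvature of the target may be unbounded, then one Hadamard manifold serves all manifolds of bounded geometry of a given dimension.
\end{abstract}

\section*{Introduction}

\para{}\label{par:intro}
All Riemannian manifolds below are smooth, connected, and complete, unless they are given as open pieces.
We write $|x-y|$ for the distance and $B(x,R)$ for the closed ball; a subscript names the space if necessary.

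A manifold has \emph{bounded geometry} if its injectivity radius is positive, and the curvature tensor is bounded together with each of its covariant derivatives.
Following Anton Petrunin \cite{petrunin}, we call a smooth embedding \emph{tubed} if its image is closed and, for some $\eps>0$, every point at distance less than $\eps$ from the image has just one nearest point in it.
Let us call a sequence of manifolds $N_1,N_2,\dots$ \emph{universal} for a given class if each manifold of the class has an isometric tubed embedding into some $N_i$.

Petrunin proved that $\RR^1,\RR^2,\dots$ is universal for the manifolds of bounded geometry in which the volumes of balls are bounded by a polynomial of the radius \cite[\S2]{petrunin}.
He also proved that, once the growth is unrestricted, no sequence of manifolds with bounded geometry is universal, even for surfaces \cite[\S3]{petrunin}.
We find the place where the first behavior turns into the second.

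\para{}\label{par:main}
We say that $M$ has \emph{growth of order} $\alpha$ if there is a constant $A$ such that
\[\vol B(x,R)_M\le \exp(A\cdot R^\alpha)\]
for all $x\in M$ and $R\ge1$.
This is only an upper bound, and it survives rescaling.
Every manifold of bounded geometry has growth of order $1$.
For $0<\alpha<1$, set
\[\bar\alpha=\frac{\alpha}{1-\alpha}.\]

\begin{thm}{Main theorem}
Let $n\ge2$ and $0<\alpha\le1$.
The class of $n$-dimensional manifolds with bounded geometry and growth of order $\alpha$ has a universal sequence of manifolds with bounded geometry if and only if $\alpha<\tfrac12$.

Moreover, suppose $\alpha<\tfrac12$.
If $\beta>\bar\alpha$, then all manifolds in the sequence can be chosen with growth of order $\beta$, and of one dimension that depends only on~$n$.
If $\beta<\bar\alpha$, then no sequence of manifolds with bounded geometry and growth of order $\beta$ is universal.
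\end{thm}

The second part explains the threshold.
The price of universality is the passage from $\alpha$ to $\bar\alpha$, and at $\alpha=\tfrac12$ the target is already required to grow exponentially.

We keep the bounds on derivatives of curvature throughout.
Haoxuan Cheng \cite{cheng} has shown that a curvature bound alone does not even provide Euclidean isometric immersions with bounded mean curvature.

\para{Graphs.}\label{par:graphs}
The main theorem rests on two statements about graphs.
Graphs are assumed to be connected, and the set of vertices carries the path metric.
Their growth is defined as above, with the number of vertices $|B(x,R)|$ in place of the volume.

\begin{thm}{Graph-embedding theorem}
Let $0<\alpha<\tfrac12$, $\beta>\bar\alpha$, and $A>0$.
Then there is a graph $U$ of bounded degree with growth of order $\beta$ that contains, as a subgraph, every graph in which $|B(x,R)|\le\exp(A\cdot R^\alpha)$ for all $x$ and all $R\ge1$.
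\end{thm}

A map between the vertex sets of two graphs is \emph{$K$-regular} if it is $K$-Lipschitz and each vertex has at most $K$ preimages.
It is \emph{regular} if it is $K$-regular for some $K$; see \cite{benjamini-schramm-timar}.

\begin{thm}{Non-embedding theorem}
Let $0<\alpha\le\tfrac12$, and let $U_1,U_2,\dots$ be graphs of bounded degree.
If $\alpha<\tfrac12$, assume in addition that each $U_i$ has growth of some order less than $\bar\alpha$.
Then there is a graph of degree at most $3$ with growth of order $\alpha$ that has no regular map to any $U_i$.
\end{thm}

For polynomial growth, the counterpart of the first statement is the theorem of Robert Krauthgamer and James Lee \cite{krauthgamer-lee}, where $U$ is the lattice $\ZZ^d$ with diagonals; see also the paper of Anton Bernshteyn and Jing Yu \cite{bernshteyn-yu}.
Without control of the growth, the second statement is due to Florian Lehner \cite{lehner} and Petrunin \cite[\S15]{petrunin}.
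We know of no earlier results on universality for growth between polynomial and exponential.

Two lines of work on finite graphs are close in spirit.
Sparse universal graphs for graphs of bounded degree with small separators were built by Sandeep Bhatt, Fan Chung, Tom Leighton, and Arnold Rosenberg \cite{bhatt}, and by Michael Capalbo \cite{capalbo}.
A square root in the exponent appears in a counting problem:
Zden\v{e}k Dvo\v{r}\'ak and Serguei Norine \cite{dvorak-norine} showed that graphs with expansion at most $c^{r^{1/3-\eps}}$ form a small class, while those with expansion at most $6\cdot 3^{\sqrt{r\cdot\log(r+e)}}$ do not.

\para{Unbounded curvature.}\label{par:hadamard}
Petrunin asked what becomes of his negative result if the target is only required to be complete \cite[\S18]{petrunin}.
It fails, and an explicit Hadamard manifold is universal.
Denote by $Y$ the plane with the metric
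\[dx^2+\exp(2\cdot e^x)\cdot dy^2;\]
it is complete and has curvature $-e^{2\cdot x}-e^x$.

\begin{thm}{Theorem}
For every $n$ there are integers $\nu$ and $q$ such that each $n$-dimensional manifold with bounded geometry has an isometric tubed embedding into $Y^\nu\times\RR^q$.
\end{thm}

\para{About the proofs.}
A vertex of $U$ resembles a number in a positional system.
Its digits are binary words of increasing length, and each digit stores parity checks of the next one.
If the next digit changes only a little, then the change can be read from these checks.
Thus a step in $U$ is determined by what happens to the lowest digit, and $U$ has bounded degree (\S\S\ref{par:constants}--\ref{par:U}).
Sparse random parities were used in a similar way by Eyal Kushilevitz, Rafail Ostrovsky, and Yuval Rabani \cite{kushilevitz}, and the cascade of ever shorter checks recalls the codes of Daniel Spielman \cite{spielman}.

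To embed a graph in $U$, we separate its vertices at every scale by random Lipschitz functions and the local lemma, as in \cite{krauthgamer-lee}.
The main difficulty is that infinitely many scales have to pass their changes through one finite digit.
We resolve it by sharpening the functions before taking their parities (\S\S\ref{par:random}--\ref{par:embedding-proof}).

The non-embedding theorem uses Lehner's diagonal argument.
At $\alpha=\tfrac12$ the randomness of a single scale is not enough.
We build ladders with random rungs at many scales and show that the entropies of these scales add up along one strand (\S\S\ref{par:ladder}--\ref{par:non-proof}).

The passage from graphs to manifolds follows the scheme of \cite{petrunin} and uses the uniform version of Nash's theorem proved there (\S\S\ref{par:tubes}--\ref{par:main-proof}).
The theorem in \S\ref{par:hadamard} is proved in \S\ref{par:hadamard-proof}.

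\section*{Universal graph}

\para{Constants.}\label{par:constants}
In this section and the next one, $\alpha$, $\beta$, and $A$ are as in the graph-embedding theorem.
Since $\bar\alpha<1$, we may assume that $\bar\alpha<\beta<1$.
Choose an integer $P\ge4$ so large that the numbers
\[\mu=\lfloor P^\beta\rfloor\qquad\text{and}\qquad Q=10^6\cdot P\]
satisfy
\begin{equation}\label{eq:constants}
\mu\ge2,\qquad \mu\ge Q^{\bar\alpha},\qquad \frac{\mu\cdot\log(12\cdot e\cdot P)}{6\cdot P}\le10^{-4}.
\end{equation}
An integer $m_0\ge Q$ will be chosen in \S\ref{par:words}; it will depend only on $A$, $\alpha$, and~$P$.
Set
\[m_k=m_0\cdot\mu^k,\qquad t_k=\frac{m_k}{60\cdot P},\qquad E_k=\FF_2^{m_k}\oplus\FF_2^{m_k}.\]
Given a word $u\in E_k$, denote by $u'\in\FF_2^{m_k}$ its first half.
The number of nonzero coordinates of a binary word $w$ will be denoted by $\|w\|$.

\para{Lemma.}\label{par:parity}
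\textit{For each $k\ge1$ there is a matrix $\Pi_k\colon E_k\to\FF_2^{m_{k-1}}$ with the following properties.}
\begin{enumerate}
\item\label{parity:ring} \textit{If $t_k\le\|w\|\le10\cdot t_k$, then $\|\Pi_kw\|>\tfrac14\cdot m_{k-1}$.}
\item\label{parity:sparse} \textit{For any set $J$ of at most $\tfrac1{100}\cdot t_k$ columns, at most $\tfrac1{50}\cdot m_{k-1}$ rows have a nonzero entry in $J$.}
\end{enumerate}

\parit{Proof.}
Let the entries be independent and equal to $1$ with probability $1/t_k$; note that $t_k\ge2$.
For a fixed $w$ as in \ref{parity:ring}, the coordinates of $\Pi_kw$ are independent, and each equals $1$ with probability
\[\tfrac12\cdot\bigl(1-(1-2/t_k)^{\|w\|}\bigr)\ge\tfrac12\cdot(1-e^{-2})>\tfrac25.\]
For a fixed $J$ as in \ref{parity:sparse}, each row has a nonzero entry in $J$ with probability at most $\tfrac1{100}$.
By Hoeffding's inequality, a given $w$ or $J$ violates its condition with probability at most $\exp(-2\cdot10^{-4}\cdot m_{k-1})$.

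By \eqref{eq:constants}, the number of sets of at most $10\cdot t_k$ columns does not exceed
\[\Bigl(\frac{2\cdot e\cdot m_k}{10\cdot t_k}\Bigr)^{10\cdot t_k}=(12\cdot e\cdot P)^{m_k/(6\cdot P)}\le\exp(10^{-4}\cdot m_{k-1}).\]
So the total probability of failure is at most $2\cdot\exp(-10^{-4}\cdot m_{k-1})<1$.
\qeds

\para{The graph.}\label{par:U}
Given $k\ge1$ and $\sigma\in\FF_2^{m_{k-1}}$, consider the set
\[Z_k(\sigma)=\bigl\{\,u\in E_k:\|\Pi_ku-\sigma\|\le\tfrac1{10}\cdot m_{k-1}\,\bigr\}.\]
By \S\ref{par:parity}\ref{parity:ring}, for any $u,w\in Z_k(\sigma)$ we have either $\|u-w\|<t_k$ or $\|u-w\|>10\cdot t_k$.
Therefore the first inequality defines an equivalence relation on $Z_k(\sigma)$.
Choose one representative in each class, and denote by $C_k(\sigma)$ the set of representatives.
We may assume that $0\in C_k(0)$.

Let us call a sequence $u=(u_0,u_1,\dots)$ with $u_k\in E_k$ \emph{reduced} if $u_k\in C_k(u'_{k-1})$ for all $k\ge1$.
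Join two distinct reduced sequences $u$ and $w$ by an edge if
\[\|u_k-w_k\|\le3\cdot t_k\qquad\text{for all $k\ge1$.}\]
Define $U$ as the connected component of the zero sequence.

\begin{thm}{Proposition}
The graph $U$ has bounded degree and growth of order $\beta$.
\end{thm}

\parit{Proof.}
First let us show that for $u,w\in U$ and $k\ge1$,
\begin{equation}\label{eq:slow}
|u-w|_U\le P^{k-1}\quad\Longrightarrow\quad\|u_k-w_k\|\le3\cdot t_k.
\end{equation}
For $k=1$ this is the definition of an edge.
Suppose $k\ge2$ and \eqref{eq:slow} holds for $k-1$.
Let $v$ be a vertex on a shortest path from $u$ to $w$.
Dividing the path from $u$ to $v$ into at most $P$ parts of length at most $P^{k-2}$, we get
\[\|u_{k-1}-v_{k-1}\|\le3\cdot P\cdot t_{k-1}=\tfrac1{20}\cdot m_{k-1}.\]
Since $u$ and $v$ are reduced,
\[\|\Pi_k(u_k-v_k)\|\le(\tfrac1{10}+\tfrac1{20}+\tfrac1{10})\cdot m_{k-1}=\tfrac14\cdot m_{k-1}.\]
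By \S\ref{par:parity}\ref{parity:ring}, $\|u_k-v_k\|$ does not lie in the interval $[t_k,10\cdot t_k]$.
Along the path, this number starts at zero and changes by at most $3\cdot t_k$ at each step.
Hence it stays below $t_k$, and \eqref{eq:slow} follows.

Now fix $k\ge0$, and suppose $v,w\in B(u,P^k)_U$.
By \eqref{eq:slow}, $\|v_j-w_j\|\le6\cdot t_j$ for all $j>k$.
If in addition $v_{j-1}=w_{j-1}$, then $v_j$ and $w_j$ belong to the same set $C_j(\sigma)$, and therefore $v_j=w_j$.
It follows that a vertex of $B(u,P^k)_U$ is determined by its digits with indices $0,\dots,k$.
Thus
\[|B(u,P^k)_U|\le4^{m_0+\dots+m_k}\le16^{m_k}\le16^{m_0\cdot P^{k\cdot\beta}}.\]
Taking $k=0$ gives a bound on the degree.
Taking the least $k$ with $P^k\ge R$ gives the bound on the growth.
\qeds

\section*{Graph embedding}

\para{}\label{par:random}
Until the end of \S\ref{par:words}, we denote by $X$ a finite metric space such that
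\[|B(x,R)|\le\exp(A\cdot R^\alpha)\qquad\text{for all $x\in X$ and $R\ge1$.}\]
The next lemma is a variation on the random shifts of Nathan Linial and Michael Saks \cite{linial-saks} and of Gary Miller, Richard Peng, and Shen Chen Xu \cite{miller-peng-xu}.

\begin{thm}{Lemma}
Given $\eps>0$, there is a constant $C_0=C_0(A,\alpha,\eps)\ge1$ with the following property.
For any $r\ge1$ there are independent random variables $\{g_z\}_{z\in X}$ and a random $\tfrac1r$-Lipschitz function $\theta\colon X\to[-1,1]$ such that
\begin{enumerate}
\item $\theta(x)$ is determined by the variables $g_z$ with $|x-z|\le C_0\cdot r^{1/(1-\alpha)}$;
\item for any $x\in X$ and any interval $I\subset[-1,1]$ of length $\ell$,
\[\tfrac14\cdot\ell-\eps\le\PP\{\theta(x)\in I\}\le\tfrac34\cdot\ell+\eps.\]
\end{enumerate}
\end{thm}

\parit{Proof.}
Let each $g_z$ have the Gumbel distribution $\PP\{g_z\le t\}=\exp(-e^{-t})$.
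Set $T=\tfrac18\cdot C_0\cdot r^{\bar\alpha}$ and
\[D=8\cdot T\cdot r=C_0\cdot r^{1/(1-\alpha)}.\]
Denote by $\bar g_z$ the point of $[-T,T]$ nearest to $g_z$, and define
\[\zeta(x)=\max_{z\in X}\Bigl\{\bar g_z-\frac{|x-z|}{4\cdot r}\Bigr\},\qquad\theta(x)=4\cdot\dist(\zeta(x),\ZZ)-1.\]
The function $\theta$ is $\tfrac1r$-Lipschitz.
A point $z$ with $|x-z|>D$ contributes less than $-T$ to the maximum, so it loses to $z=x$.
This proves (a).

Note that $\PP\{|g_z|>T\}\le2\cdot e^{-T}$ and $A\cdot D^\alpha=A\cdot C_0^\alpha\cdot r^{\bar\alpha}$.
Therefore, if $C_0$ is large, then the probability that $g_z\ne\bar g_z$ for some $z\in B(x,D)$ is at most
\[2\cdot\exp(A\cdot D^\alpha-T)\le\eps.\]
Outside this event, $\zeta(x)$ equals the maximum of $g_z-|x-z|/(4\cdot r)$ over $z\in B(x,D)$.
Multiplying the distribution functions, we see that the latter maximum has the Gumbel distribution, shifted by a constant.
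Its density $p$ is unimodal and does not exceed $1/e$; hence
\[\Bigl|\sum_{i\in\ZZ}p(t+i)-1\Bigr|\le\tfrac1e<\tfrac12\]
for all $t$.
It remains to note that the condition $\theta(x)\in I$ defines a subset of length $\ell/2$ in the circle $\RR/\ZZ$.
\qeds

\para{Proposition.}\label{par:words}
\textit{Suppose $m_0$ is sufficiently large in terms of $A$, $\alpha$, and $P$.
Then there are maps $b_k\colon X\to E_k$, $k\ge0$, with the following properties.}
\begin{enumerate}
\item\label{words:slow} \textit{If $|x-y|\le1$ and $k\ge1$, then $\|b_k(x)-b_k(y)\|\le t_k$.}
\item\label{words:check} \textit{$\|\Pi_kb_k(x)-b'_{k-1}(x)\|\le\tfrac1{50}\cdot m_{k-1}$ for all $x$ and $k\ge1$.}
\item\label{words:separate} \textit{If $x\ne y$, then $b_0(x)\ne b_0(y)$, or $\|b_k(x)-b_k(y)\|>2\cdot t_k$ for some $k\ge1$.}
\end{enumerate}

We will use the local lemma in its symmetric form \cite[Chapter 5]{alon-spencer}:
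\textit{if each of finitely many events has probability at most $p$ and is independent of the collection of all but $d$ others, and $e\cdot p\cdot(d+1)\le1$, then with positive probability none of the events occurs.}

\parit{Proof.}
Apply \S\ref{par:random} with $\eps=1/Q$ and $r=2\cdot Q^k$.
The obtained random function will be called a \emph{noise of level $k$}; its value at $x$ depends only on the variables in $B(x,D_k)$, where
\[D_k=C_0\cdot(2\cdot Q^k)^{1/(1-\alpha)}.\]
Since $Q^{\bar\alpha}\le\mu$, there is a constant $C=C(A,\alpha,P)$ such that
\[|B(x,2\cdot D_{k+1})|\le\exp(C\cdot\mu^k)\]
for all $x$ and $k\ge0$.
Choose $m_0\ge(2\cdot C+2)\cdot Q$.
Then the local lemma is applicable whenever
\begin{equation}\label{eq:lll}
p\le\exp(-m_k/Q)\qquad\text{and}\qquad d+1\le2\cdot\exp(2\cdot C\cdot\mu^k).
\end{equation}

A function $F\colon X\to[-1,1]$ will be called \emph{decided} at $x$ if $F(x)=\pm1$.
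Denote by $\langle t\rangle$ the point of $[-1,1]$ nearest to $t$, and agree that $\sign0=1$.
For each $k\ge1$ we will construct functions $S_{k,1},\dots,S_{k,2\cdot m_k}\colon X\to[-1,1]$ such that
\begin{enumerate}[label=(\roman*)]
\item\label{S:lip} each $S_{k,j}$ is $(\tfrac58\cdot Q^{1-k})$-Lipschitz;
\item\label{S:few} at each point of $X$, at most $\tfrac1{100}\cdot t_k$ of these functions are undecided.
\end{enumerate}
Choose $k_1\ge1$ with $2\cdot D_{k_1+1}\ge\diam X$, and let $S_{k,j}\equiv1$ for $k>k_1$.
Further we argue by descending induction.
Assume the functions of level $k+1$ are constructed.
The functions of level $k$ are obtained in three steps.

\parit{Checks.}
For $i=1,\dots,m_k$, let $J_i$ be the set of positions of nonzero entries in the $i$-th row of $\Pi_{k+1}$.
Define
\[F_i=\Bigl(\prod_{j\in J_i}\sign S_{k+1,j}\Bigr)\cdot\min_{j\in J_i}|S_{k+1,j}|;\]
if $J_i=\emptyset$, then $F_i\equiv1$.
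(This is the min-sum rule used in decoding parity-check codes.)

The function $F_i$ is $Q^{-k}$-Lipschitz.
Indeed, if each $S_{k+1,j}$ with $j\in J_i$ has the same sign at $x$ and at $y$, then we only compare two minima of $Q^{-k}$-Lipschitz functions.
Otherwise, for some $j\in J_i$ we have
\[|F_i(x)-F_i(y)|\le|S_{k+1,j}(x)|+|S_{k+1,j}(y)|=|S_{k+1,j}(x)-S_{k+1,j}(y)|.\]

\parit{Separation.}
For $i=m_k+1,\dots,2\cdot m_k$, let $F_i=\langle2\cdot\theta_i\rangle$, where $\theta_i$ are independent noises of level $k$.
These functions are $Q^{-k}$-Lipschitz as well.
At a given point, $F_i$ takes each of the values $\pm1$ with probability at least $\tfrac18-\tfrac1Q\ge\tfrac1{10}$.

Consider a pair of points $x,y$ such that
\begin{equation}\label{eq:pair}
2\cdot D_k<|x-y|\le2\cdot D_{k+1}.
\end{equation}
The values $F_i(x)$ and $F_i(y)$ are independent, so $F_i(x)\cdot F_i(y)=-1$ with probability at least $\tfrac1{50}$.
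Call the pair \emph{bad} if this happens for fewer than $\tfrac1{100}\cdot m_k$ indices $i>m_k$.
By Chernoff's inequality, the pair is bad with probability at most $\exp(-m_k/400)$.
This event is independent of the collection of such events for all pairs that have no point in $B(x,2\cdot D_k)\cup B(y,2\cdot D_k)$.
Therefore \eqref{eq:lll} holds, and we can fix the noises so that there are no bad pairs.

\parit{Sharpening.}
Now all the functions $F_1,\dots,F_{2\cdot m_k}$ are fixed.
Take new independent noises $\theta_1,\dots,\theta_{2\cdot m_k}$ of level $k$, and set
\[S_{k,i}=\bigl\langle\tfrac Q2\cdot(F_i-\tfrac12\cdot\theta_i)\bigr\rangle.\]
Condition \ref{S:lip} holds since $F_i-\tfrac12\cdot\theta_i$ is $(\tfrac54\cdot Q^{-k})$-Lipschitz.
Also note that
\begin{equation}\label{eq:decided}
F_i(x)=\pm1\quad\Longrightarrow\quad S_{k,i}(x)=F_i(x).
\end{equation}

The function $S_{k,i}$ is undecided at $x$ only if $\theta_i(x)$ lies in a certain interval of length $8/Q$; this has probability at most $7/Q$.
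By Chernoff's inequality, the probability that more than $28\cdot m_k/Q$ functions are undecided at $x$ is at most $\exp(-m_k/Q)$.
This event is independent of the collection of such events for all points outside $B(x,2\cdot D_k)$.
Again \eqref{eq:lll} holds, so we can fix the noises so that none of these events occurs.
Since $28\cdot m_k/Q\le\tfrac1{100}\cdot t_k$, we get \ref{S:few}.
This finishes the induction step.

\medskip

For $k\ge1$, let the $j$-th coordinate of $b_k(x)$ be $0$ if $S_{k,j}(x)\ge0$, and $1$ otherwise.
Let the first half of $b_0(x)$ be $\Pi_1b_1(x)$.
Choose its second half so that distinct points at distance at most $2\cdot D_1$ get different words.
It can be done greedily since $|B(x,2\cdot D_1)|\le e^C\le2^{m_0}$.

If $|x-y|\le1$, then by \ref{S:lip} a function $S_{k,j}$ that is decided at $x$ has the same sign at $y$.
So \ref{words:slow} follows from \ref{S:few}.

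For $k=1$, property \ref{words:check} holds by the definition of $b_0$.
Suppose $k\ge2$.
By \ref{S:few} and \S\ref{par:parity}\ref{parity:sparse}, all but at most $\tfrac1{50}\cdot m_{k-1}$ rows of $\Pi_k$ involve only those functions $S_{k,j}$ that are decided at $x$.
For such a row, the corresponding check of level $k-1$ is decided at $x$, and it equals the product of the signs.
By \eqref{eq:decided}, the words $b'_{k-1}(x)$ and $\Pi_kb_k(x)$ agree in this coordinate.
Hence \ref{words:check} follows.

Finally, if $|x-y|>2\cdot D_1$, then \eqref{eq:pair} holds for some $k\in\{1,\dots,k_1\}$.
This pair is not bad, so by \eqref{eq:decided}
\[\|b_k(x)-b_k(y)\|\ge\tfrac1{100}\cdot m_k>2\cdot t_k,\]
and we get \ref{words:separate}.
\qeds

\para{Proof of the graph-embedding theorem (\S\ref{par:graphs}).}\label{par:embedding-proof}
Choose $m_0$ as in \S\ref{par:words}, and let $U$ be the graph from \S\ref{par:U}.
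Suppose a graph $\Gamma$ satisfies the growth assumption.
Fix a vertex $o\in\Gamma$, and apply \S\ref{par:words} to a ball $X=B(o,R)_\Gamma$.

Replace $b_k(x)$ by $b_k(x)-b_k(o)$.
After that $b_k(o)=0$ for all $k$.
Properties \ref{words:slow} and \ref{words:separate} are unchanged, and \ref{words:check} holds with $\tfrac1{25}$ in place of $\tfrac1{50}$.

For each $x\in X$, let us construct a reduced sequence $u(x)$ such that $u_0(x)=b_0(x)$ and
\[\|u_k(x)-b_k(x)\|<t_k\]
for all $k$.
If $u_{k-1}(x)$ is constructed, then
\[\|\Pi_kb_k(x)-u'_{k-1}(x)\|\le\tfrac1{25}\cdot m_{k-1}+t_{k-1}\le\tfrac1{10}\cdot m_{k-1};\]
that is, $b_k(x)\in Z_k(u'_{k-1}(x))$.
Define $u_k(x)$ as the representative of its class.

By \ref{words:separate}, the map $x\mapsto u(x)$ is injective.
By \ref{words:slow}, it sends adjacent vertices to adjacent sequences.
Also $u(o)$ is the zero sequence; since $X$ is connected, the image lies in $U$.

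We have embedded every ball $B(o,R)_\Gamma$ in $U$ so that $o$ goes to zero.
Since $U$ is locally finite, each vertex of $\Gamma$ has only finitely many possible images.
A subsequence of these embeddings stabilizes at every vertex as $R\to\infty$, and the limit is an embedding of $\Gamma$.
\qeds

\section*{Ladders}

\para{}\label{par:ladder}
In this section $0<\alpha\le\tfrac12$.
For $j\ge1$, set
\[\ell_j=\lceil2^{j\cdot\bar\alpha}\rceil\qquad\text{and}\qquad n_j=2^{\ell_j}.\]
Choose integers $1\le a\le b$, and let $I$ be the set of all arrays $i=(i_a,\dots,i_b)$ with $1\le i_j\le n_j$.
Further, choose an integer $T\ge|I|$ divisible by $2^{b+2}$.

A \emph{ladder} is a graph with the vertex set $\{0,\dots,T\}\times I$ and the following three types of edges.
\begin{itemize}
\item For each $i\in I$ there is a path $(0,i),(1,i),\dots,(T,i)$; it will be called a \emph{strand}.
\item The vertices $(0,i)$ are joined into a path in a fixed order.
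This path is the \emph{spine}, and its first vertex is the \emph{root}.
\item Suppose $a\le j\le b$, and $t\in(T/2,T]$ is an odd multiple of $2^j$.
For each array $(i_{j+1},\dots,i_b)$, choose a perfect matching of $\{1,\dots,n_j\}$.
Join $(t,i)$ to the vertex $(t,\tilde i)$, where $\tilde i$ is obtained from $i$ by replacing $i_j$ with its partner in this matching.
These edges are the \emph{rungs of level $j$}.
\end{itemize}
Note that a matching of level $j$ may depend on $t$ and on $i_{j+1},\dots,i_b$, but it does not depend on $i_a,\dots,i_{j-1}$.
A ladder has degree at most $3$, and its root has degree $2$.

\begin{thm}{Lemma}
There is a constant $A=A(\alpha)$ such that in any ladder $|B(x,R)|\le\exp(A\cdot R^\alpha)$ for all $x$ and $R\ge1$.
\end{thm}

\parit{Proof.}
If $R\ge T/4$, then the whole ladder has at most $(4\cdot R+1)^2$ vertices.
Suppose $R<T/4$, and let $x=(t,i)$.
If $t\le T/4$, then paths of length at most $R$ from $x$ do not reach the rungs, so $|B(x,R)|\le(2\cdot R+1)^2$.

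If $t>T/4$, then these paths do not reach the spine, and we may remove its edges.
Choose $j_0$ such that
\[R^{1-\alpha}\le2^{j_0}<2\cdot R^{1-\alpha},\]
and forget all the coordinates $i_j$ with $j<j_0$.
This defines a $1$-Lipschitz map to a graph of the same kind in which all rungs lie over multiples of $2^{j_0}$.
A path without backtracking in the new graph passes at most two vertices of degree $3$ on its first $2^{j_0}$ steps, at most two on the next $2^{j_0}$ steps, and so on.
So an $R$-ball there has at most $(R+1)\cdot3^{2\cdot R/2^{j_0}+3}$ vertices.
Each fiber of our map has at most $\prod_{j<j_0}n_j$ vertices.
It remains to observe that $R/2^{j_0}\le R^\alpha$ and
\[\sum_{j<j_0}\ell_j\le C\cdot2^{j_0\cdot\bar\alpha}\le2\cdot C\cdot R^\alpha\]
for some $C=C(\alpha)$.
\qeds

\para{Proposition.}\label{par:entropy}
\textit{Let $U$ be a graph of bounded degree; if $\alpha<\tfrac12$, assume that it has growth of some order less than $\bar\alpha$.
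Then for any vertex $w\in U$ and positive integers $K$ and $D$, there is a ladder that has no $K$-regular map to $U$ sending the root to $B(w,D)_U$.}

\medskip

We write $\Ent$ for the Shannon entropy with natural logarithm.
Only the chain rule, subadditivity, and the bound by the logarithm of the number of values will be used.

\parit{Proof.}
Denote by $v(R)$ the maximal number of vertices in an $R$-ball of $U$, and set $\kappa=K\cdot v(K)$.
Let us choose $a$ and $b$ so that
\begin{equation}\label{eq:ab}
\sum_{j=a}^b\frac1{2^{j+3}}\cdot\log\frac{n_j}{2\cdot e\cdot\kappa}>\frac1{2^a}\cdot\log v(K\cdot2^a).
\end{equation}
If $\alpha<\tfrac12$, take $a=b$ large; this works since $\log v(R)=o(R^{\bar\alpha})$.
If $\alpha=\tfrac12$, take $a=1$ and $b$ large; this works since $\log n_j=2^j\cdot\log2$, and so the series diverges.

Fix $T$, and assume that every ladder with these $a$, $b$, and $T$ has a map $f$ as in the statement.
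Choose one such map for each ladder.
Now choose all the matchings independently and uniformly at random; then $f$ becomes random as well.
Denote by $\omega_j$ the collection of all matchings of level $j$, and set $\omega_{>j}=(\omega_{j+1},\dots,\omega_b)$.
Given a set of strands $\Sigma\subset I$, denote by $f_\Sigma$ the array of values $f(t,i)$ for all $i\in\Sigma$ and all $t$ divisible by $2^a$.

For $a-1\le j\le b$, a \emph{$j$-sheet} is defined as the set of all strands with given coordinates $i_a,\dots,i_j$.
It has $s_j=n_{j+1}\cdots n_b$ elements.
In particular, a $b$-sheet is a single strand, and $I$ is the only $(a-1)$-sheet.
Let $h_j$ be the average of
\[\tfrac1{s_j}\cdot\Ent(f_\Sigma\mid\omega_{>j})\]
over all $j$-sheets $\Sigma$.
Evidently $h_{a-1}\ge0$.
Each strand starts at distance less than $|I|$ from the root, and $f$ is $K$-Lipschitz; therefore
\begin{equation}\label{eq:strand}
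h_b\le\log v(D+K\cdot|I|)+\frac T{2^a}\cdot\log v(K\cdot2^a).
\end{equation}

Let us compare $h_j$ with $h_{j-1}$.
A $(j-1)$-sheet $\Sigma$ is a union of $j$-sheets $\Sigma_1,\dots,\Sigma_{n_j}$.
Since $\omega_j$ is independent of $\omega_{>j}$, we have
\begin{equation}\label{eq:chain}
\begin{aligned}
\sum_{l=1}^{n_j}\Ent(f_{\Sigma_l}\mid\omega_{>j})
&\ge\Ent(f_\Sigma\mid\omega_{>j})\\
&=\Ent(f_\Sigma\mid\omega_{>j-1})+\Ent(\omega_j)-\Ent(\omega_j\mid f_\Sigma,\omega_{>j}).
\end{aligned}
\end{equation}
The collection $\omega_j$ consists of $s_j\cdot T/2^{j+2}$ matchings.
Each of them is uniformly distributed on a set with
\[1\cdot3\cdots(n_j-1)\ge\Bigl(\frac{n_j}{2\cdot e}\Bigr)^{n_j/2}\]
elements.

On the other hand, \emph{every} matching of level $j$ is represented by rungs between strands of $\Sigma$.
The images of the two ends of a rung lie at distance at most $K$, and $f$ is at most $K$-to-one.
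So, once $f_\Sigma$ is known, each vertex has at most $\kappa$ possible partners, and each matching has at most $\kappa^{n_j/2}$ possible values.
It follows that
\[\Ent(\omega_j)-\Ent(\omega_j\mid f_\Sigma,\omega_{>j})\ge s_j\cdot\frac T{2^{j+2}}\cdot\frac{n_j}2\cdot\log\frac{n_j}{2\cdot e\cdot\kappa}.\]
Dividing \eqref{eq:chain} by $s_{j-1}=n_j\cdot s_j$ and averaging over $\Sigma$, we get
\[h_j\ge h_{j-1}+\frac T{2^{j+3}}\cdot\log\frac{n_j}{2\cdot e\cdot\kappa}.\]
Add these inequalities for $j=a,\dots,b$.
For large $T$ the result contradicts \eqref{eq:ab} and \eqref{eq:strand}.
\qeds

\para{Proof of the non-embedding theorem (\S\ref{par:graphs}).}\label{par:non-proof}
There are countably many pairs $(U_i,w)$ with $w\in U_i$.
Arrange them in a sequence in which each pair appears infinitely often.
Apply \S\ref{par:entropy} to the $k$-th pair with $K=k$ and $D=k\cdot(k+1)$; denote the obtained ladder by $\Delta_k$.
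Take a ray with vertices $0,1,2,\dots$, and for each $k\ge1$ join the vertex $k$ by an edge to the root of $\Delta_k$.
The obtained graph $\Delta$ has degree at most~$3$.

An $R$-ball in $\Delta$ meets at most $2\cdot R+1$ vertices of the ray and at most $2\cdot R+1$ ladders.
Its intersection with each ladder lies in an $R$-ball of that ladder.
By \S\ref{par:ladder}, $\Delta$ has growth of order $\alpha$.

Suppose $f\colon\Delta\to U_i$ is $K$-regular.
Choose $k\ge K$ such that the $k$-th pair is $(U_i,f(0))$.
Then the restriction of $f$ to $\Delta_k$ is $k$-regular, and it sends the root to $B(f(0),k\cdot(k+1))$.
This contradicts the choice of $\Delta_k$.
\qeds

\section*{Tubes}

\para{Lemma.}\label{par:tubes}
\textit{Suppose $N$ has positive injectivity radius and sectional curvature bounded above.
Let $f\colon M\to N$ be a smooth isometric immersion.}
\begin{enumerate}
\item\label{tubes:if} \textit{If the normal curvatures of $f$ are bounded, and for some $\delta>0$ we have
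\[|f(x)-f(y)|_N\ge\delta\cdot\min\{1,|x-y|_M\}\]
for all $x$ and $y$, then $f$ is a tubed embedding.}
\item\label{tubes:only} \textit{If $f$ is a tubed embedding and $N$ has bounded geometry, then there is $\delta>0$ such that $|x-y|_M\ge1$ implies $|f(x)-f(y)|_N\ge\delta$.}
\end{enumerate}

\parit{Proof.}
We start with a remark.
Suppose the normal curvatures of $f$ are bounded.
By Hessian comparison, there is $r\in(0,1)$ with the following property.
If $z\in N$, and $\gamma$ is a unit-speed geodesic in $M$ such that $f\circ\gamma$ stays in $B(z,r)_N$, then the function $h(t)=\tfrac12\cdot|z-f(\gamma(t))|^2$ satisfies
\begin{equation}\label{eq:convex}
h''\ge\tfrac12.
\end{equation}

\parit{\ref{tubes:if}.}
Since $M$ is complete, the assumed inequality implies that $f$ is an embedding with closed image.
Suppose a point $z$ at distance less than $\eps$ from $f(M)$ has two nearest points $f(x)$ and $f(y)$.
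If $2\cdot\eps<\delta$, then $|x-y|_M<2\cdot\eps/\delta$.
So, for small $\eps$, the image of a minimizing geodesic from $x$ to $y$ stays in $B(z,r)_N$.
The corresponding function $h$ takes its minimum at both ends, which contradicts \eqref{eq:convex}.

\parit{\ref{tubes:only}.}
Let $\eps<\inj N$ be as in the definition of tubed embedding.
By \cite[1.4]{kapovitch-lytchak}, \textit{a geodesic of length less than $\eps$ that leaves $f(M)$ orthogonally realizes the distance from its endpoint to $f(M)$}.

In particular, at each point and in each normal direction, $f(M)$ is touched by a ball of radius $\eps/2$ whose interior misses $f(M)$.
The curvature of $N$ is bounded below, so the principal curvatures of such spheres are bounded above.
Hence the normal curvatures of $f$ are bounded.
Applying \eqref{eq:convex} with $z=f(x)$, we get that
\[|x-p|_M=r\quad\Longrightarrow\quad|f(x)-f(p)|_N>r/2.\]

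Set $\delta=\min\{r/4,\eps/2\}$, and assume $|x-y|_M\ge1$ and $|f(x)-f(y)|_N<\delta$.
Then the function $p\mapsto|f(p)-f(y)|_N$ on $B(x,r)_M$ takes its minimum at an interior point $p$; note that $p\ne y$.
The minimizing geodesic from $f(p)$ to $f(y)$ is orthogonal to $f(M)$, and its length is positive and less than $\eps$.
Therefore $f(y)$ lies at positive distance from $f(M)$, which is absurd.
\qeds

\para{Nets.}\label{par:nets}
Let us call an $n$-dimensional manifold $M$ with bounded geometry \emph{normalized} if $|\sec_M|\le\tfrac1{100}$ and $\inj M\ge10$.
Any manifold with bounded geometry becomes normalized after scaling by a large integer.
A map $M\to\RR^d$ is \emph{uniformly smooth} if each of its covariant derivatives of positive order is bounded.
For a family of maps, the bounds are assumed to be common.

Suppose $M$ is normalized.
Choose a maximal $\tfrac14$-separated set $V\subset M$.
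Joining the points of $V$ at distance less than $1$, we get a graph $\Gamma_M$ of bounded degree, quasi-isometric to $M$.
If $M$ has growth of order $\alpha$, then so does $\Gamma_M$.

By volume comparison, there is an integer $\nu=\nu(n)\ge2$ such that $V$ can be divided into sets $V_1,\dots,V_\nu$, each of which is $10$-separated.
Composing distance functions with fixed cutoffs, we get uniformly smooth functions $\rho_v,\psi_v\colon M\to[0,1]$ for $v\in V$ such that
\begin{itemize}
\item $\rho_v=1$ on $B(v,\tfrac14)$, and the support of $\rho_v$ lies in the interior of $B(v,\tfrac12)$;
\item $\psi_v=1$ on $B(v,2)$, and the support of $\psi_v$ lies in $B(v,3)$.
\end{itemize}
The functions $\phi_v=\rho_v/\sum_w\rho_w$ form a uniformly smooth partition of unity.
For each $x\in M$, the set
\[V(x)=\{\,v\in V:\phi_v(x)>0\,\}\]
is a clique in $\Gamma_M$ with at most $\nu$ vertices.
If $|x-y|\ge1$, then $V(x)$ and $V(y)$ are disjoint.

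\para{}\label{par:completion}
We need two facts from \cite[\S\S12--13]{petrunin}.
First, \textit{if $(M,g)$ has bounded geometry, then so does any metric $\tilde g$ such that $\tfrac12\cdot g\le\tilde g\le g$ and each covariant derivative of $\tilde g$ is bounded}; this comes from \cite{disconzi}.
Second, \textit{any $n$-dimensional manifold with bounded geometry has a uniformly smooth isometric immersion into a Euclidean space whose dimension depends only on $n$}; this is the uniform version of Nash's theorem \cite{nash}.
The argument below is an adaptation of \cite[\S\S11 and 14]{petrunin} to a curved target.

\begin{thm}{Proposition}
Let $(M,g)$ be a normalized $n$-dimensional manifold, and let $N$ have positive injectivity radius and sectional curvature bounded above.
Suppose a smooth map $f_1\colon M\to N$ induces a tensor $g_1$ on $M$, and
\begin{enumerate}
\item\label{completion:smooth} the Hessian $\nabla df_1$ and each covariant derivative of $g_1$ are bounded;
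\item\label{completion:short} $g_1\le\tfrac14\cdot g$;
\item\label{completion:separate} there is $\delta>0$ such that $|x-y|_M\ge1$ implies $|f_1(x)-f_1(y)|_N\ge\delta$.
\end{enumerate}
Then $M$ has an isometric tubed embedding into $N\times\RR^q$, where $q=q(n)$.
\end{thm}

\parit{Proof.}
Let $\log_v\colon B(v,3)\to\RR^n$ be normal coordinates centered at $v\in V$.
Consider the map $f_2\colon M\to(\RR^n)^\nu$ whose $c$-th component is $\sum_{v\in V_c}\psi_v\cdot\log_v$.
It is uniformly smooth.
Any two points $x,y$ with $|x-y|\le1$ lie in a common ball $B(v,2)$, where one of the components equals $\log_v$.
So for such points we have $|f_2(x)-f_2(y)|\ge\tfrac12\cdot|x-y|$.

Multiply $f_2$ by a small positive constant so that the induced tensor $g_2$ does not exceed $\tfrac14\cdot g$.
The metric $\tilde g=g-g_1-g_2$ has bounded geometry, so it is induced by a uniformly smooth map $f_3$ to a Euclidean space.
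The difference between the connections of $g$ and $\tilde g$ is bounded; hence $f_3$ has bounded Hessian with respect to $g$ as well.
Therefore $(f_1,f_2,f_3)$ is an isometric immersion with bounded normal curvatures.
The map $f_2$ for close points and $f_1$ for distant points provide the inequality in \S\ref{par:tubes}\ref{tubes:if}.
\qeds

\section*{Back to manifolds}

\para{}\label{par:thickening}
The following construction turns a graph into a target.

\begin{thm}{Proposition}
Let $U$ be a graph of bounded degree with growth of order $\beta$, and let $\nu=\nu(n)$ be as in \S\ref{par:nets}.
Then there is a $2\cdot\nu$-dimensional manifold $N$ with bounded geometry and growth of order $\beta$ that has the following property.
If $M$ is a normalized $n$-dimensional manifold and $\Gamma_M$ is isomorphic to a subgraph of $U$, then there is a map $f_1\colon M\to N$ that meets conditions \ref{completion:smooth} and \ref{completion:separate} in \S\ref{par:completion}.
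\end{thm}

\parit{Proof.}
Color the vertices of $U$ in finitely many colors so that distinct vertices at distance at most $2$ get different colors.
Assign to the colors points of $\RR^{2\cdot\nu}$ in general position, and denote by $p(u)$ the point assigned to the color of $u$.
In this proof a \emph{clique} is a nonempty set of at most $\nu$ pairwise adjacent vertices of $U$.
For a clique $\tau$, denote by $[\tau]$ the simplex with the vertex set $p(\tau)$.

There are only finitely many such simplices, and any two of them intersect along a common face, possibly empty.
So we can choose $\eps>0$ such that if the $\eps$-neighborhoods of three simplices have a common point, then these simplices have a common vertex.

For every clique $\tau$, take a copy $O_\tau$ of the open $\eps$-neighborhood of $[\tau]$.
If $\tau\cap\tau'\ne\emptyset$, then glue $O_\tau$ to $O_{\tau'}$ along their entire intersection in $\RR^{2\cdot\nu}$.
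This gluing is transitive.
Indeed, suppose a point lies in $O_\tau$, $O_{\tau'}$, and $O_{\tau''}$, and $\tau'$ meets both $\tau$ and $\tau''$.
Then the three cliques have a common color.
By the choice of coloring, their vertices of this color coincide, so $\tau\cap\tau''\ne\emptyset$.
We obtain a flat (incomplete) manifold $W$ covered by the charts $O_\tau$; two charts are disjoint in $W$ if their cliques are disjoint.
In particular, $W$ is Hausdorff.

For each simplex $[\tau]$, fix a smooth function $\chi_\tau\colon\RR^{2\cdot\nu}\to[0,1]$ that depends only on $[\tau]$, equals $1$ on its $\tfrac\eps3$-neighborhood, and vanishes outside its $\tfrac\eps2$-neighborhood.
Regard $\chi_\tau$ as a function on $W$ supported in the chart $O_\tau$, and set $\chi=\sum_\tau\chi_\tau$.
Since $U$ has bounded degree, only finitely many different functions appear as expressions of $\chi$ in the charts.
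Let $c\in(0,1)$ be a regular value of all of them.
Choose a smooth nondecreasing function $\eta\colon\RR\to\RR$ such that $\eta(t)=t-c$ near $c$, and $\eta(t)=1$ for $t\ge1$.
Consider the smooth hypersurface
\[\{\,(w,s)\in W\times\RR:s^2=\eta(\chi(w))\,\}.\]
It contains the connected set $\bigcup_\tau[\tau]\times\{1\}$; let $N$ be the component that contains this set.

The parts of the hypersurface over the charts $O_\tau$ have finitely many isometry types.
Every point of $N$ lies over the support of some $\chi_\tau$, which is compact in $O_\tau$.
It follows that $N$ is complete and has bounded geometry.
Furthermore, a curve of length $R$ in $N$ lies over a chain of at most $C\cdot R+1$ charts with consecutive cliques intersecting, where $C$ is a constant.
So $N$ has growth of order $\beta$.

Now regard $\Gamma_M$ as a subgraph of $U$.
Given $x\in M$, consider the point
\[w(x)=\sum_{v\in V}\phi_v(x)\cdot p(v)\]
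in the chart $O_{V(x)}$, and set $f_1(x)=(w(x),1)$.
For $y$ close to $x$ we have $V(y)\supset V(x)$, so near $x$ the map is given by the same formula in one chart.
Near the image of $f_1$ we have $\chi\ge1$, so there the charts are local isometries from $N$ to $\RR^{2\cdot\nu}$.
The map $\sum\phi_v\cdot p(v)\colon M\to\RR^{2\cdot\nu}$ is uniformly smooth, and we get \ref{completion:smooth}.

If $|x-y|\ge1$, then the charts $O_{V(x)}$ and $O_{V(y)}$ are disjoint.
Since $w(x)\in[V(x)]$, any curve from $w(x)$ that leaves $O_{V(x)}$ has length at least $\eps$.
This gives \ref{completion:separate}.
\qeds

\para{Proof of the main theorem (\S\ref{par:main}).}\label{par:main-proof}
\textit{Existence.}
Let $\alpha<\tfrac12$ and $\beta>\bar\alpha$.
For each positive integer $A$, let $U_A$ be the graph provided by the graph-embedding theorem, and let $N_A$ be the corresponding manifold from \S\ref{par:thickening}.
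Denote by $\lambda\cdot N$ the manifold $N$ with distances multiplied by $\lambda$.
The manifolds
\[(\tfrac1j\cdot N_A)\times\RR^q,\qquad A,j=1,2,\dots\]
have bounded geometry, growth of order $\beta$, and dimension $2\cdot\nu+q$, which depends only on $n$.
Let us show that they form a universal sequence.

Suppose $M$ is $n$-dimensional, has bounded geometry and growth of order $\alpha$.
Our family is closed under scaling by reciprocals of integers, so we may assume that $M$ is normalized.
The graph $\Gamma_M$ has growth of order $\alpha$; therefore it is a subgraph of some $U_A$.
Let $f_1\colon M\to N_A$ be the map from \S\ref{par:thickening}.
It is Lipschitz, so for large $j$ it meets all three conditions in \S\ref{par:completion} as a map to $\tfrac1j\cdot N_A$.
It remains to apply \S\ref{par:completion}.

\parit{Nonexistence.}
The class grows with $\alpha$, so we may assume that $\alpha\le\tfrac12$.
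Let $N_1,N_2,\dots$ be manifolds with bounded geometry; if $\alpha<\tfrac12$, assume that they have growth of order $\beta<\bar\alpha$.
Let $U_i$ be the graph constructed in \S\ref{par:nets} for a normalized rescaling of $N_i$, and let $\Delta$ be the graph provided by the non-embedding theorem.

As in \cite[\S16]{petrunin}, replace each vertex of $\Delta$ by a copy of a fixed large $n$-sphere, and each edge by a copy of a fixed handle.
We get a manifold $M$ with bounded geometry that is quasi-isometric to $\Delta$, so it has growth of order $\alpha$.
Mark a point on each sphere so that the marked points are $1$-separated.

Suppose $f\colon M\to N_i$ is an isometric tubed embedding.
By \S\ref{par:tubes}\ref{tubes:only}, the images of the marked points are $\delta$-separated for some $\delta>0$.
Since $N_i$ has bounded geometry, balls of a fixed radius in $N_i$ contain boundedly many of them.
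Sending each vertex of $\Delta$ to a vertex of $U_i$ nearest to the image of its marked point, we get a regular map $\Delta\to U_i$.
This is a contradiction.
\qeds

\section*{Hadamard target}

\para{Proof of the theorem in \S\ref{par:hadamard}.}\label{par:hadamard-proof}
Let $M$ be an $n$-dimensional manifold with bounded geometry.
Scale both $M$ and $Y$ so that $M$ becomes normalized.
We will use just one property of the rescaled plane $Y$, which comes from the $x$-axis:
\textit{it is a Hadamard surface with a unit-speed geodesic $\gamma$ such that the curvature on $B(\gamma(t),1)$ is at most $-\kappa(t)^2$, where $\kappa(t)/t\to\infty$ as $t\to+\infty$.}
By \S\ref{par:completion}, it is sufficient to construct a map $f_1\colon M\to Y^\nu$ that meets the three conditions listed there.
Each component of $f_1$ will take values in a comb with the back $\gamma$.

We use the notation of \S\ref{par:nets}.
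Fix $o\in M$.
Let $\eps\in(0,1)$ be small and $k_0\ge1$ be a large integer; they will be chosen in this order.
For $v\in V$, set
\[k(v)=k_0+\lfloor|o-v|\rfloor.\]
By volume comparison, there is an integer $b=b(n)\ge2$ such that $k(v)=k$ holds for at most $b^k$ points $v\in V$.
Therefore we can choose unit vectors $\xi_v$ at the points $\gamma(\eps\cdot k(v))$ so that the vectors at $\gamma(\eps\cdot k)$ make angles at least $b^{-k}$ with each other and with both directions of $\gamma$.
The geodesic segment of length $\ell=\eps/4$ in the direction $\xi_v$ will be called the \emph{tooth} of $v$.

\parit{The tips are isolated.}
Let us show that, if $k_0$ is large, then the tip of each tooth lies at distance at least $\ell/2$ from $\gamma$ and from all the other teeth.
Teeth with different base points lie at distance at least $\eps-2\cdot\ell=2\cdot\ell$.
It remains to consider a tooth based at $\gamma(\eps\cdot k)$ and another geodesic segment of length at most $1$ that starts at the same point, at an angle at least $b^{-k}$.
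Set $\kappa=\kappa(\eps\cdot k)$.
By comparison with the plane of curvature $-\kappa^2$, the distance $d$ from the tip to this segment satisfies
\[\sinh(\kappa\cdot d)\ge\sinh(\kappa\cdot\ell)\cdot\sin(b^{-k})\ge\tfrac12\cdot e^{\kappa\cdot\ell/2}\cdot b^{-k}\cdot\sinh(\kappa\cdot\ell/2).\]
Since $\kappa(\eps\cdot k)/k\to\infty$ and $k\ge k_0$, we get $d\ge\ell/2$ if $k_0$ is large.

\parit{The map.}
Set $h=\sum_v k(v)\cdot\phi_v$, and for $c=1,\dots,\nu$ set
\[h_c=h+\sum_{v\in V_c}\psi_v\cdot(k(v)-h).\]
The differences $k(v)-k(w)$ are bounded for nearby points $v,w\in V$.
So the functions $h_c$ are uniformly smooth, with bounds that do not depend on $k_0$.
Also $h_c=k(v)$ on $B(v,2)$ for each $v\in V_c$.

Define a map $\Phi_c\colon M\to Y$ by
\[
\Phi_c(x)=
\begin{cases}
\exp(\ell\cdot\rho_v(x)\cdot\xi_v)&\text{if $x\in B(v,1)$ for some $v\in V_c$,}\\
\gamma(\eps\cdot h_c(x))&\text{otherwise.}
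\end{cases}
\]
Near the boundary of $B(v,1)$ both formulas give the constant $\gamma(\eps\cdot k(v))$.
Thus, locally, $\Phi_c$ is a composition of a unit-speed geodesic with one of the functions $\tfrac\eps4\cdot\rho_v$ or $\eps\cdot h_c$.
It follows that $f_1=(\Phi_1,\dots,\Phi_\nu)$ meets condition \ref{completion:smooth} in \S\ref{par:completion}.
It also meets \ref{completion:short} if $\eps$ is sufficiently small, independently of $k_0$.

Finally, suppose $|x-y|\ge1$.
Choose $v\in V$ with $|x-v|\le\tfrac14$, and let $v\in V_c$.
Then $\Phi_c(x)$ is the tip of the tooth of $v$.
Since $\rho_v(y)=0$, the point $\Phi_c(y)$ lies on $\gamma$ or on another tooth.
Therefore \ref{completion:separate} holds with $\delta=\ell/2$.
\qeds

\section*{Final remarks}

\para{}
The negative part of the main theorem extends slightly below $\exp\sqrt R$.
In \S\ref{par:ladder}, take $\ell_j=\lceil2^j/j\rceil$.
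Choosing $2^{j_0}$ comparable to $\sqrt{R\cdot\log R}$, we get ladders with
\[|B(x,R)|\le\exp\bigl(A\cdot\sqrt{R/\log R}\bigr)\qquad\text{for $R\ge2$.}\]
The series $\sum\ell_j/2^j$ still diverges, so \eqref{eq:ab} can be met for every graph of bounded degree.
Hence manifolds with this growth have no universal sequence of bounded geometry either.

Our graph $U$ loses a constant factor at each level.
For this reason, we do not settle the case $\beta=\bar\alpha$ in the main theorem, nor growth such as $\exp(\sqrt R/\log R)$.
The series above suggests the following.

\para{Question.}
\textit{Let $\ell$ be a positive increasing concave function with $\ell(R)\ge\log R$.
Consider the class of $n$-dimensional manifolds with bounded geometry, $n\ge2$, such that $\vol B(x,R)\le\exp(A\cdot\ell(R))$ for some $A$ and all $R\ge1$.
Is the condition
\[\int_1^\infty\Bigl(\frac{\ell(R)}R\Bigr)^2\cdot dR<\infty\]
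necessary and sufficient for this class to have a universal sequence with bounded geometry?}

\medskip

In the polynomial case the targets are Euclidean spaces, while our targets come with no symmetry.
We do not know whether, for $\alpha<\tfrac12$, they can be chosen among coverings of closed manifolds.

\end{document}
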